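# Exponentially Many Attractors and Rational Frequency Locking in Turing Rings of Brusselators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rings of strongly nonlinear Brusselators coupled through the inhibitor display patterns that Turing analysis misses. We prove three results for the full rate equations at large nonlinearity. First, we locate the sharp threshold for anti-phase oscillations in the pair and in every even ring. Second, the ring of five locks at every rational frequency ratio greater than one. Third, a long ring of $N$ cells has at least $2\lambda^{N-6}/N$ coexisting oscillatory attractors, where $\lambda=1.3247\ldots$

## I. INTRODUCTION

Chemical oscillators that exchange an inhibitor tend to take turns. On a Turing ring [1] with an odd number of cells, strict alternation is impossible, and experiments on Belousov–Zhabotinsky droplets show many ways of resolving this frustration [2].

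Goldstein, Giver and Chakraborty [3] modeled such rings by

$$
\dot x_i=1-(1+b)x_i+cx_i^2y_i,\qquad 
\dot y_i=x_i(b-cx_iy_i)+d\,(I_i-ky_i). \tag{1}
$$

Here $b=1+c+\delta$, and the input $I_i$ is the sum of $y$ over the $k$ neighbors of cell $i$. A pair has $k=1$, and a ring of $N\ge3$ cells has $k=2$. Their simulations at $c=50$ and $N\le5$ showed anti-phase states and multistability. In the five-ring they also found frequency ratios that jump as in a devil's staircase. They estimated the phase diagram of the pair with a piecewise linear approximation (PLA), and proposed that a discrete-time map might explain the frequency locking.

Singh and Sinha [4] solved an idealized model of an inhibitor-coupled pair and observed traveling defects numerically in FitzHugh–Nagumo arrays. Later work treats small droplet networks [5], canard-mediated symmetry breaking in pairs [6], and the single Brusselator at large $b$ [7]. For unidirectional rings of electronic generators, the number of stable waves is known to be unbounded in $N$ [8]. Stationary patterns of bistable lattices have been counted by cyclic words [9]. To our knowledge, the patterns of [3] have not been proved to exist for (1), and exponentially many oscillatory attractors have not been found in it.

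We take $d=\kappa/c$ with $0<k\kappa<4$, which is asymptotically the whole range below oscillator death. For sufficiently large $c$ we prove the following.

1. In the pair and in all even rings, the threshold for anti-phase relaxation oscillations is $\delta=\frac14-2k\kappa$. Below it, no sustained relaxation oscillation exists. For the pair, the PLA misplaces this threshold by $5/4$.
2. For all coprime $n>m\ge1$, the five-ring has a stable pattern with frequencies in the ratio $m:1:n$, on an explicit interval of couplings.
3. For $\delta>\frac14$, the number of oscillatory attractors grows at least exponentially with $N$.

Several ingredients are classical. These are the Liénard form of the Brusselator [10], the canard point of a single oscillator [11], release from inhibition [12], and the idea of reducing an inhibitory network to discrete dynamics [13]. The difficulty here is that release occurs at a canard point under a time-dependent input. Stability also depends on $O(1)$ corrections to periods of order $c$.

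Section II treats one cell with a prescribed input. Section III derives rules for the firing times in a ring. Section IV applies them to rings of increasing size.

## II. THE SINGLE BRUSSELATOR

In this section we study one cell with continuous input $0\le I(t)\le kc$. We assume $0\le y\le c$ and $1/(2+b)\le x\le c$; Section III justifies these bounds. The symbols $O$ and $o$ refer to $c\to\infty$. They are uniform over the solutions considered and locally uniform in $(\delta,\kappa)$.

Put $\xi=1/x$, $v=x+y$, $\xi_*=(1+b)/2$ and $y_*=\xi_*^2/c=c/4+O(1)$. Define

$$
G(\xi)=y_*-(\xi-\xi_*)^2/c,\qquad F(\xi)=G(\xi)+1/\xi .
$$

Then (1) is exactly

$$
p:=\dot\xi=c\,[G(\xi)-y]=c\,[F(\xi)-v],\qquad \dot v=1-x+d(I-ky). \tag{2}
$$

In particular $\dot v\le5$, and $\dot v=O(1)$ whenever $x=O(1)$.

Let $P(\xi)=\xi/(1+\xi)$ and $q=p-P(\xi)$. We have $\dot p=c(F'p-\dot v)$ and $(1-\xi^{-2})P=1-1/\xi$. Hence, for $0<\xi\le2$,

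$$
\dot q=A(\xi)\,q+\rho(\xi)-\kappa I, \tag{3}
$$

where

$$
A=c(1-\xi^{-2})+O(1),\qquad \rho=(2+\delta-2\xi-P')P+k\kappa\xi+O(1/c).
$$

At $\xi=1$ the forcing in (3) is $\kappa(I_0-I)+O(1/c)$, with

$$
I_0=k+\frac{\delta-\frac14}{2\kappa}. \tag{4}
$$

This is the critical input.

Let $B(\xi)=P(\xi)-\sqrt c\,(\xi-1)^3$. Its positive zero $\xi_Q$ satisfies $\xi_Q-1\asymp c^{-1/6}$. We use the following terms.

- A cell is **quiet** if $\xi\le\xi_Q$ and $p\le B(\xi)$.
- It is **active** if $\xi\ge\xi_*$ and $v\le y_*$.
- An active cell **fires** when $v$ reaches $y_*$.
- A cell is **released** when it becomes active.

Quiet and active cells correspond to the branches $L$ and $R$ of [3].

### A. Quiet cells

For $v\ge2$, let $X(v)\ge1$ solve $X+1/X=v$. For $v<2$, set $X(v)=v-1$.

**Lemma 1.** (a) A cell can stop being quiet only at a moment when $v=2+o(1)$ and $I\le I_0+o(1)$.

(b) Once a cell has been quiet for a time $c^{-1/2}$, it satisfies $x=X(v)+o(1)$ and $y=1/X(v)+o(1)$.

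*Proof.* (a) While $\dot\xi\le B(\xi)$, the cell cannot pass $\xi_Q$. An exit must therefore occur on $p=B(\xi)$. There, with $s=\xi-1$, equation (3) gives

$$
\begin{aligned}
\frac{d}{dt}(p-B)&=-A\sqrt c\,s^3+3\sqrt c\,s^2B+\rho-\kappa I\\
&\le-c^{3/2}s^4+O(\sqrt c\,s^2)+3c|s|^5+\rho-\kappa I\\
&\le-\tfrac12c^{3/2}s^4+O(c^{-1/2})+\rho(\xi)-\kappa I .
\end{aligned}
$$

This is negative unless $s=O(c^{-3/8})$ and $I\le I_0+o(1)$. In that case $v=F(\xi)-p/c=2+o(1)$.

(b) For a quiet cell, $G(\xi)=\xi+O(1/c)$ and $p\le1+\sqrt c$. Thus $y\ge\xi-o(1)$.

For the opposite bound, let $\varepsilon=c^{-1/7}$ and $\varphi=y-(1-\varepsilon)\xi$. Then

$$
\dot\varphi=\dot v-c\,(x^2-1+\varepsilon)(y-G).
$$

Here $x^2\ge1-\varepsilon/2$ and $y-G\ge\varphi-2\varepsilon$. So $\dot\varphi\le5-\frac12c\varepsilon(\varphi-2\varepsilon)$ whenever $\varphi\ge2\varepsilon$. Starting from $\varphi\le c$, we get $\varphi\le3\varepsilon$ after a time $c^{-1/2}$.

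Hence $y=1/x+o(1)$ and $v=x+1/x+o(1)$, with $x\ge1-o(1)$. Uniform continuity of $X$ finishes the proof. ∎

A quiet cell therefore follows the scalar equation

$$
\dot{\tilde v}=1-X(\tilde v)+u(t) \tag{5}
$$

with $u=dI+o(1)$. Since $X(v)-v$ is nondecreasing, (5) contracts at rate at least one. For any $u$, and any $t_0$ after the initial layer,

$$
|v-\tilde v|(t)\le e^{-(t-t_0)}|v-\tilde v|(t_0)+\int_{t_0}^te^{-(t-t')}|dI-u|\,dt'+o(1) \tag{6}
$$

as long as the cell stays quiet. If $dI\ge u$, the same bound without the integral holds for $\tilde v-v$.

For $u=0$, separation of variables shows that a solution starting at $X=X_0$ reaches $\tilde v=2$ in the finite time

$$
\Lambda(X_0)=\log X_0+1-1/X_0 .
$$

### B. Release at the canard point

We say that the **release condition** holds at $t_a$ if, for some fixed $\eta>0$, we have $I\le I_0-\eta$ for $|t-t_a|\le\eta$.

**Lemma 2.** Let $\tilde v$ solve (5) with $u=0$ and first reach $2$ at time $t_a$. Assume the release condition at $t_a$. Suppose the cell is quiet on $[t_a-2\eta,t_a-\eta]$, and that $v=\tilde v+o(1)$ at $t_a-\eta$. Then it is released at time $t_a+o(1)$, with $v=2+o(1)$.

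*Proof.* Fix $\gamma\ll\eta$ so that $\rho-\kappa I\ge\kappa\eta/2$ whenever $|\xi-1|\le\gamma$ and $|t-t_a|\le\eta$. By Lemma 1 and (6), the cell stays quiet and follows $\tilde v$ until $t_a-o(1)$. At times $t_a-O(\gamma)$, it therefore spends a time of order $\gamma$ in the strip $1-\gamma\le\xi\le1-\gamma/2$.

In this strip $A\le-c\gamma/2$ and $q=O(c)$. By (3), $q$ becomes positive within a time $O(c^{-1}\log c)$. It then stays positive while $|\xi-1|\le\gamma$, so $\dot\xi>P\ge1/3$. Within a time $5\gamma$ the cell reaches $\xi=1+\gamma/2$. At that moment $v<F(1+\gamma/2)$, because $p>0$.

For $1+\gamma/2\le\xi\le1+\gamma$ we have $\dot q\ge c\gamma q/4+\kappa\eta/2$. This strip is crossed in a time $O(c^{-1}\log c)$.

As long as $v\le F(1+\gamma/2)+o(1)$, we have $F(\xi)-v\ge\gamma'\xi$ on $[1+\gamma,\xi_*]$, for a fixed $\gamma'>0$. By (2), the cell reaches $\xi_*$ in a further time $O(c^{-1}\log c)$.

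Release thus occurs at $t_a+O(\gamma)$ with $v=2+O(\gamma)$, and $\gamma$ is arbitrary. ∎

### C. Active cells

Let $\zeta_+(V)=\frac12+\sqrt{(\frac14-V)_+}$ and $\chi=1/\zeta_+$.

**Lemma 3.** (a) An active cell stays active until it fires, and $\dot v\ge1-k\kappa/4-o(1)$. After an initial layer of length $o(1)$, it satisfies $\xi/c=\zeta_+(v/c)+o(1)$ and

$$
\dot v=1-kdv+dI-c^{-1}\chi(v/c)+o(1/c). \tag{7}
$$

(b) A cell that fires at $t_f$ is quiet at some time $t_f+o(1)$, with $v=y_*+o(1)$.

*Proof.* (a) At $\xi=\xi_*$ we have $\dot\xi=c(y_*-y)>0$, so the cell stays active. The bound on $\dot v$ follows from $x=O(1/c)$.

With $\zeta=\xi/c$ and $V=v/c$, equation (2) reads

$$
\dot\zeta=c\left[\tfrac14-V-(\zeta-\tfrac12)^2\right]+O(1).
$$

Wherever $|\zeta-\zeta_+|\ge\gamma$, the variable $\zeta$ moves toward $\zeta_+$ at speed at least $c\gamma^2/2$. Meanwhile $\zeta_+(V)$ varies by $O(c^{-1/2})$ per unit time. Hence $\zeta=\zeta_++o(1)$, which gives (7).

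(b) Let $\gamma_0=1-k\kappa/4$ and fix a small $\gamma>0$. Over a bounded time after $t_f$, we have $\dot v\ge\gamma_0/2$ while $\xi\ge\xi_*/2$. If $\xi$ has not reached $\xi_*/2$ by $t_f+\gamma$, then until it does,

$$
\dot\xi\le-c\gamma\gamma_0/4-(\xi-\xi_*)^2 .
$$

This Riccati inequality brings $\xi$ to $\xi_*/2$ within $O(c^{-1/2})$.

For $1\le\xi\le\xi_*/2$ and $v=y_*+O(1)$, we have $\dot\xi\le-c^2/20$. After a further $O(1/c)$ the cell reaches $\xi=1$ with $p<0$, so it is quiet. Throughout, $\dot v=O(1)$. Again $\gamma$ is arbitrary. ∎

## III. RING OF COUPLED BRUSSELATORS

We first check the bounds assumed in Section II. Concentrations stay positive. By (2), eventually $\xi_i\le2+b$ for all $i$.

Let $W=\max_i(v_i+\xi_i/4)$ and suppose $W\ge c$. At a maximizing cell, either $x\ge W/3$ or $y\ge W/3$. In both cases

$$
\frac{d}{dt}(v+\xi/4)\le1-x+4W/c+\tfrac c4(G-y)<-1 .
$$

So the region $\{\xi_i\le2+b,\ W\le c\}$ is forward invariant and absorbs all positive solutions. We work in this region.

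### A. Rules for the firing times

**Rule 1 (holding).** A quiet cell with $I\ge I_0+1$ stays quiet; we call it *blocked*. If a cell is quiet and $dI=u+o(1)$ for a constant $u\ge0$ over a time $2\log c$, then at the end

$$
x=1+u+o(1),\qquad y=\frac1{1+u}+o(1).
$$

This follows from Lemma 1 and (6).

**Rule 2 (recovery).** Put $\ell=\Lambda(c/4)=\log c+O(1)$. A cell that fires at $t_f$ is quiet from $t_f+o(1)$ until at least $t_f+\ell-o(1)$. Suppose also that $dI=o(1)$ from $t_f+O(1)$ until $t_f+\ell$, and that the release condition holds at $t_f+\ell$. Then the cell is released at $t_f+\ell+o(1)$.

Indeed, $v=c/4+o(c)$ after the firing layer. In (6), this error has decayed to $o(1)$ by time $t_f+\ell-O(1)$. The one-sided form of (6) and Lemma 1 give the first claim. Lemma 2 gives the second.

**Rule 3 (hand-over).** Suppose a cell has been blocked for a time of order $c$. Let its $r\in\{1,2\}$ active neighbors fire at times $t_1,\dots,t_r$, at most $O(\log c)$ apart. Suppose any other neighbor contributes $o(1)$ to $dI$.

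Solve (5) with $u(t)=\frac\kappa4\,\#\{j:t_j>t\}$, starting in equilibrium. Let $\mathcal R(t_1,\dots,t_r)$ be the time at which $\tilde v$ reaches $2$. If the release condition holds at that time, then (6) and Lemma 2 show that the cell is released at $\mathcal R+o(1)$.

For one neighbor, $\mathcal R(t_1)=t_1+\Lambda(1+\kappa/4)$. For two neighbors with $t_1\le t_2$, we have $\mathcal R=t_2+\Lambda(X(\tilde v(t_2)))=t_2+O(1)$. Comparison in (5) gives three further properties.

- $\mathcal R$ is nondecreasing in each argument and commutes with common shifts. It is therefore 1-Lipschitz in the maximum norm.
- $\mathcal R(t_1,t_2)<\mathcal R(t_2,t_2)$ if $t_1<t_2$.
- $\mathcal R(t_1,t_2)-t_2\to\Lambda(1+\kappa/4)$ as $t_2-t_1\to\infty$.

**Checking the release condition.** A quiet neighbor contributes at most $1+o(1)$ to $I$. A neighbor that fired a bounded time ago contributes $o(1)$ once its firing layer is over.

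A neighbor due for release within $\sigma$ of the given cell contributes at most $2+\sigma+\eta+o(1)$. To see this, note that it cannot leave the quiet set until $o(1)$ before it is due. It leaves with $v=2+o(1)$, and afterwards $\dot v\le1+dI=1+o(1)$.

**Rule 4 (one active cell).** Define the *age* $\theta$ of an active cell by

$$
v=cV(\theta),\qquad V(\theta)=\frac{1-e^{-k\kappa\theta}}{k\kappa}.
$$

If its neighbors are quiet, (7) becomes

$$
c\dot\theta=1+c^{-1}e^{k\kappa\theta}\big[\kappa I-\chi(V(\theta))\big]+o(1/c). \tag{8}
$$

The cell is released at $c\theta=2+o(1)$. It fires at a value $c\theta=cT+O(1)$ that is the same for all cells, where

$$
T=-\frac1{k\kappa}\log\left(1-\frac{k\kappa}4\right).
$$

Since $I$ is bounded, changing it on a set of times of measure $o(c)$ changes the firing time by $o(1)$. We may therefore evaluate $I$ in (8) by Rule 1.

**Rule 5 (two adjacent active cells, $k=2$).** Let two adjacent cells be released with a bounded lag $\sigma$. Suppose their outer neighbors stay quiet, with values of $y$ that agree up to $o(1)$ outside a set of times of measure $o(c)$. Then the two cells fire after a time $cT_p+O(1)$, with lag at most $\mu\sigma+o(1)$, where

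$$
T_p=-\frac1\kappa\log\left(1-\frac\kappa4\right),\qquad \mu=\frac{(1-\kappa/4)^3}{1-\kappa/2}.
$$

To prove this, let $S$ and $D$ be the mean and difference of their values of $v$. By (7),

$$
\dot S=1-dS+O(1/c),\qquad \dot D=-3dD+O(1/c).
$$

The first equation gives the duration. The second gives $D=O(1)$, and its remainder then has integral $o(1)$ because $\chi$ is uniformly continuous. Thus $|D|$ falls from $\sigma+o(1)$ to $\sigma e^{-3\kappa T_p}+o(1)$ at the first firing. The lagging cell covers this distance at speed at least $1-\kappa/2-o(1)$.

### B. Stability of a pattern

We call a firing pattern **stable** if some cross-section contains a closed topological ball $\mathcal B$ with the following property: every solution starting in $\mathcal B$ performs the pattern and returns to the interior of $\mathcal B$.

The intersection of the forward images of $\mathcal B$ then generates a compact, asymptotically stable invariant set, which we call an **attractor**. An open set of initial conditions follows the pattern forever. By Brouwer's theorem, the attractor contains a periodic orbit. Return to a rotated copy of $\mathcal B$ suffices, by the symmetry of the ring.

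Our sections fix the age of one active cell. They are transversal by Lemma 3, so the return maps are continuous. We place them a time of order $c$ away from every firing, when each quiet cell has an active neighbor. For a small fixed $\gamma$, the ball $\mathcal B$ is given by three conditions:

- $1+\gamma\le x\le3$ and $|p|\le1$ for quiet cells;
- $\xi_*\le\xi\le2+b$ for active cells;
- the remaining ages lie in a compact convex set with nonempty interior.

The first two conditions hold strictly upon return. For $x$ and $\xi$ this follows from Rule 1 and Lemma 3. For $p$, use $\dot p=c(F'p-\dot v)$, where $\dot v=o(1)$ and $F'$ is negative and bounded away from zero. This gives $p=o(1)$. Only the ages remain to be checked.

## IV. SYNCHRONIZATION PATTERNS

### A. Two oscillators and even rings

**Theorem 1.** Fix $N\ge2$, $\delta$ and $0<k\kappa<4$, and let $c$ be sufficiently large.

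(i) If $\delta<\frac14-2k\kappa$, every positive solution eventually stays within $o(1)$ of the homogeneous steady state.

(ii) If $\delta>\frac14-2k\kappa$ and $N$ is even, alternate firing of the even and odd cells is stable. The attractor contains an orbit of period $2cT+O(1)$ on which neighbors are exactly half a period apart.

*Proof.* (i) Here $I_0<0$, so by Lemma 1 a quiet cell stays quiet forever.

Suppose some cell never becomes quiet. Then $\dot\xi>B(\xi)$ whenever $\xi\le\xi_Q$. Eventually, therefore, $\xi\ge(1+\xi_Q)/2$ for all time, and $1-x$ is at least of order $c^{-1/6}$.

Let $\gamma_0=1-k\kappa/4$, and consider times at which $v\le y_*+2$. If $y\le\sqrt c$ or $x\le\gamma_0/2$, then (2) bounds $\dot v$ below by a positive multiple of $c^{-1/6}$. Otherwise $\xi$ is bounded and $\dot\xi\le-c^{3/2}/2$, which drives $\xi$ to $1$ and is excluded. So $v$ reaches $y_*+2$ and never falls below it. Then $\dot\xi\le-c$ forever, which is impossible.

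All cells are thus eventually quiet. Then $dI=o(1)$, and Rule 1 gives $x,y=1+o(1)$.

(ii) Now $I_0>0$. Start with one sublattice quiet and the other active, with the values $c\theta_j$ spread over an interval of length at most $1$.

The quiet cells are blocked. By Rule 1, their values of $y$ agree up to $o(1)$. By (8), differences of $c\theta_j$ are then conserved up to $o(1)$ until the active cells fire, at times $t_j$.

After the firings, each cell of the other sublattice has input $o(1)$, so Rule 3 releases it. A bounded time later it blocks its neighbors, which are still recovering by Rule 2. The sublattices have exchanged roles. For the pair this proves stability.

In a ring, the next firing times are

$$
t_j'=\mathcal R(t_{j-1},t_{j+1})+\tau+o(1),
$$

where $\tau=cT+O(1)$ is independent of $j$. Now $\mathcal R(s,t)-\mathcal R(0,0)$ lies between $\min(s,t)$ and $\max(s,t)$, and equals the maximum only if $s=t$. After $N$ steps, each time depends on all the initial times. So $N$ steps of the limiting map strictly reduce any nonzero spread. By compactness, they take spread at most $1$ to spread at most $1-\gamma$, for some $\gamma>0$. This margin absorbs the $o(1)$ errors and proves stability.

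Finally, restrict to the invariant subspace on which each sublattice is uniform. Apply Brouwer's theorem to the half-cycle map composed with the exchange of sublattices. A fixed point gives the exact anti-phase orbit. ∎

For the pair, the PLA condition $d>(1-\alpha)/(\alpha-\beta)$ of [3] becomes $\delta>-1-2\kappa$ as $c\to\infty$. The true threshold is $\delta=\frac14-2\kappa$. The discrepancy persists in the limit because release is decided by the $O(1)$ forcing in (3), which the PLA does not resolve.

### B. Three Brusselators

**Proposition.** For $N=3$, $0<\kappa<2$, $\delta>\frac14$ and large $c$, the pattern in which one cell alternates with the other two is stable.

*Proof.* Here $I_0>2$. When the single active cell fires, both other cells are due for release after the same time $\Lambda(1+\kappa/4)$. Their inputs are at most $2+\eta+o(1)$, so Rule 3 releases them with lag $o(1)$. They block the first cell, and by Rule 5 they fire with lag $o(1)$. Rule 3 then releases the first cell, which blocks them. Only one cell is active at the section, so there are no further ages to check. ∎

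### C. Five Brusselators – Frequency locking

Label the cells $0,\pm1,\pm2$, so that $2$ and $-2$ are adjacent. Mode 2 of [3] consists of the groups $\{0\}$, $\{\pm1\}$ and $\{\pm2\}$. Cell $0$ and the adjacent pair are active for different times, about $cT$ and $cT_p$. The cells between them are released only when their firings nearly coincide.

The derivatives of $\kappa T$ and $\kappa T_p$ have the strictly increasing quotient $(1-\kappa/4)/(1-\kappa/2)$, and both functions vanish at $\kappa=0$. Hence

$$
\frac T{T_p}=\frac{\log(1-\kappa/2)}{2\log(1-\kappa/4)}
$$

has positive derivative, and increases from $1$ to $\infty$ on $0<\kappa<2$.

**Theorem 2.** Let $n>m\ge1$ be coprime. Let $\kappa_*$ solve $T/T_p=n/m$, and fix $\delta>\frac14+2\kappa_*$. Put

$$
\Delta(\kappa)=c\,(mT-nT_p)-(n-m)\log c .
$$

There is a constant $K$ with the following property. For large $c$ and every $\kappa$ with

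$$
K\le\Delta(\kappa)\le\log c-K,
$$

the five-ring has a stable pattern in which, per cycle, cell $0$ fires $m$ times, cells $\pm1$ fire once, and cells $\pm2$ fire $n$ times. If $n/m<3/2$, this holds throughout $|\Delta(\kappa)|\le\log c-K$.

These intervals of $\kappa$ have length of order $(\log c)/c$ and converge to $\kappa_*$.

*Proof.* At $\kappa_*$ we have $I_0>3$. Choose $\sigma>0$ with $3+\max(1,\mu)^n\sigma<I_0$ there. Start with cells $\pm1$ active, $c|\theta_1-\theta_{-1}|\le\sigma$, and the other cells quiet.

*First hand-over.* By Rules 1 and 4, cells $\pm1$ fire with lag at most $\sigma+o(1)$. Measure time from the firing of cell $1$. Rule 3 releases cells $0,\pm2$ at times $O(1)$, the last two with lag at most $\sigma+o(1)$. The release conditions hold by the choice of $\sigma$. The three released cells block cells $\pm1$ before those recover.

*Independent cycling.* Suppose one of the groups $\{0\}$ and $\{\pm2\}$ fires while the other is active and a time of order $c$ from both its release and its firing. The other group keeps cells $\pm1$ blocked. During its own release window, cell $0$ then has input at most $2+o(1)$. Each of the cells $\pm2$ has input at most $3+\text{lag}+\eta+o(1)$. So Rule 2 restarts the group that fired after $\ell+o(1)$.

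By Rule 1, the values $y_{\pm1}$ satisfy the hypothesis of Rule 5. Inductively, the $i$th firing of cell $0$ and the $j$th firing of the pair occur at

$$
icT+(i-1)\log c+O(1),\qquad jcT_p+(j-1)\log c+O(1).
$$

The lag in the pair is then at most $\mu^j\sigma+o(1)$. Since $m$ and $n$ are coprime,

$$
|iT-jT_p|\ge T/n-o(1)\quad\text{for }1\le i\le m,\ 1\le j\le n,\ (i,j)\ne(m,n).
$$

So the induction continues up to $(i,j)=(m,n)$.

*Coincidence.* Call these last firing times $t_0$ and $t_{\pm2}$, and let $t_+$ be the latest of them. Then $t_0-t_{\pm2}=\Delta+O(1)$.

If $|\Delta|\le\log c-K$, Rule 2 keeps all three fired cells quiet until $t_++K-O(1)$. The constants here do not depend on $K$. For large $K$, Rule 3 therefore releases cells $\pm1$ at

$$
\mathcal R(t_0,t_{\pm2})+o(1)=t_++O(1),
$$

since their inputs are at most $2+o(1)$. After another bounded time, $y_{\pm1}>I_0+1$. For large $K$ this happens before any other cell recovers. The initial configuration is restored.

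*Return of the lag.* If $\Delta\ge K$ and $K$ is large, both release times lie within $\sigma/4$ of $t_0+\Lambda(1+\kappa/4)$. The new lag is at most $\sigma/2$.

If $n/m<3/2$, then $\mu=e^{\kappa(2T-3T_p)}<1$. Since $\mathcal R$ is 1-Lipschitz, the new lag is at most $\mu^n\sigma+o(1)$, for either sign of $\Delta$.

In both cases, (8) conserves the lag up to $o(1)$ until the section is reached. It returns strictly below $\sigma$. ∎

The edges $|\Delta|=\log c$ are sharp for this mechanism, up to $O(1)$. If $\log c+K\le|\Delta|\le2\log c$, the earlier group restarts and blocks cells $\pm1$ before the later group fires.

### D. Long rings – Exponential multistability

Let $\lambda=1.3247\ldots$ be the real root of $\lambda^3=\lambda+1$.

**Theorem 3.** Fix $0<\kappa<2$ and $\delta>\frac14$. There is $N_0(\kappa)$ such that the following holds for each $N\ge N_0$ and all $c\ge c_0(N,\kappa,\delta)$. Every cyclic word in the letters $2$ and $3$ with sum $N-2$ gives a stable pattern, and distinct cyclic words give disjoint attractors. In particular, at least

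$$
2\lambda^{N-6}/N
$$

oscillatory attractors coexist.

For any fixed $N\ge7$, the patterns whose words contain a $3$ are stable if $\kappa$ is small enough and $c$ is then large enough.

*Proof.* Let the word have $w$ letters, of which $h$ equal $3$. Put $M=w+1$.

*The firing sequence.* Place $M$ active cells, which we call pulses, around the ring. Number them $1,\dots,M$ from left to right, and let all other cells be quiet. Gap $j$ is the distance from pulse $j$ to pulse $j+1$. Gaps $1,\dots,w$ spell the word. Gap $M$ equals $2$ and is called *marked*.

Use the section $\theta_1=T/(2M)$. Set

$$
\psi_j=\theta_{j+1}-\theta_j\quad(j<M),\qquad \psi_M=\theta_1+T-\theta_M .
$$

Write $e_j=\psi_j-T/M$, so that $\sum e_j=0$. We require $E:=\sum e_j^2\le r^2$ for a small fixed $r$. The pulses then fire in the order $M,M-1,\dots,1$, at intervals of order $c$.

Suppose pulse $j$ fires while gap $j$ is marked. Its right neighbor is blocked by pulse $j+1$. Every quiet cell not adjacent to pulse $j$ is blocked by another pulse. There are two cases.

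- **Gap $j-1$ equals 2.** The left neighbor is blocked too. By Rule 2, the pulse restarts at the same cell after $\ell+o(1)$.
- **Gap $j-1$ equals 3.** The left neighbor has no other active neighbor. By Rule 3, it is released after $\Lambda(1+\kappa/4)+o(1)$, and it then blocks the cell that fired. The pulse has stepped one site to the left.

The release condition holds in both cases, because the input is at most $2+o(1)$ and $I_0>2$.

In either case, gaps $j-1$ and $j$ exchange lengths. We move the mark to gap $j-1$, ready for the next firing. After $M$ firings the mark is back at gap $M$, and the word has shifted cyclically by one place.

We take $w$ such sweeps as one return. During a return, each pulse meets each letter once, so it makes $h$ steps and $w-h$ restarts. The final configuration is the initial one rotated by $h$ sites.

*The return map.* All pulses lose the same time in steps and restarts, up to $o(1)$. Their relative ages therefore change only through the input in (8).

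Consider a quiet neighbor of a pulse of age $\theta$. By Rule 1, it has $y=1/(1+\kappa V(\theta))+o(1)$ if it lies in a gap of length $3$. In a gap of length $2$ it is shared with a second pulse, of age $\theta'$, and $y=1/(1+\kappa V(\theta)+\kappa V(\theta'))+o(1)$. Sharing thus lowers $c\dot\theta$ by $J(\theta,\theta')/c$, where

$$
\begin{aligned}
J(\theta,\theta')&=\kappa e^{2\kappa\theta}\left[\frac1{1+\kappa V(\theta)}-\frac1{1+\kappa V(\theta)+\kappa V(\theta')}\right]\\
&=\frac{2\kappa a'}{(1-a)(2+a)(2+a+a')} .
\end{aligned}
$$

Here $a=1-e^{-2\kappa\theta}$ and $a'=1-e^{-2\kappa\theta'}$ lie in $[0,\kappa/2]$.

Measure time in units of $c$. In each sweep, gap $j$ is marked from the firing of pulse $j+1$ to that of pulse $j$, a time $\psi_j+o(1)$. For the remaining time $T-\psi_j+o(1)$ it carries a letter. That letter is $2$ in exactly $w-h$ of the sweeps. So in one return, gap $j$ delays pulse $j$ by $f(\psi_j)+o(1)$ in the original time, where

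$$
f(\psi)=w\int_0^\psi J(s+T-\psi,s)\,ds+(w-h)\int_0^{T-\psi}J(s,s+\psi)\,ds .
$$

It delays pulse $j+1$ by $g(\psi_j)+o(1)$, where $g$ is the same expression with the arguments of $J$ exchanged. All other terms in the integral of (8) are common to the pulses, up to $o(1)$. The return map is therefore

$$
c\,(\psi_j^{\rm new}-\psi_j)=f(\psi_j)-f(\psi_{j+1})+g(\psi_{j-1})-g(\psi_j)+o(1). \tag{9}
$$

*Contraction.* Define

$$
H(\phi)=\int_0^{T-\phi}\big[J(s,s+\phi)-J(s+\phi,s)\big]\,ds .
$$

Then $f-g=(w-h)H(\psi)-wH(T-\psi)$. Expanding (9) about $\psi_j=T/M$ and summing by parts gives

$$
c\,(E^{\rm new}-E)=\Gamma\sum_j(e_{j+1}-e_j)^2+O(E^{3/2})+o(1),
$$

where

$$
\Gamma=wH'(T-T/M)+(w-h)H'(T/M).
$$

Suppose $\Gamma<0$. Since $\sum e_j=0$, the sum of squared differences is at least a fixed multiple of $E$. For small $r$ and then large $c$, there is thus a fixed $\gamma>0$ with

$$
E^{\rm new}\le(1-\gamma/c)E+o(1/c)<r^2 .
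$$

So the pattern is stable whenever $\Gamma<0$.

*The sign of $\Gamma$.* Since $J(T,0)=0$,

$$
H'(T)=-J(0,T)=-\frac{\kappa^2}{4+\kappa}.
$$

At the other endpoint,

$$
H'(0)=\int_0^{\kappa/2}(\partial_{a'}-\partial_a)J\big|_{a'=a}\,da
=2\kappa\int_0^{\kappa/2}\frac{2-2a-3a^2}{2(1-a)^2(1+a)}\,\frac{da}{(2+a)^2}.
$$

The denominator of the first fraction exceeds its numerator by $a^2+2a^3>0$. Hence

$$
H'(0)<2\kappa\int_0^{\kappa/2}\frac{da}{(2+a)^2}=\frac{\kappa^2}{4+\kappa}.
$$

It follows that $H'(T)+sH'(0)<0$ for all $s\in[0,1]$. By continuity, $\Gamma<0$ for all $0\le h\le w$ once $M$ is large. Since $M\ge N/3$, this defines $N_0(\kappa)$. For each $N$ there are finitely many words, so a single $c_0$ serves for all of them.

For small $\kappa$, we have $J=\kappa^2\theta'+O(\kappa^3)$ and $H=\kappa^2\phi(T-\phi)+O(\kappa^3)$, both in $C^1$. Then

$$
\Gamma=-\kappa^2hT(1-2/M)+O(\kappa^3).
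$$

If $N\ge7$ then $M\ge3$, so this is negative for $h\ge1$ and small $\kappa$.

*Counting.* The number of pulses, together with the sequence of steps and restarts of any one pulse, determines the cyclic word. Distinct cyclic words therefore give disjoint attractors.

Let $P_s$ count the linear words with sum $s$. Then $P_s=P_{s-2}+P_{s-3}$ and $P_2=P_3=P_4=1$, so $P_s\ge\lambda^{s-4}$ for $s\ge2$. Each cyclic word represents at most $N/2$ linear words. This gives at least $2P_{N-2}/N\ge2\lambda^{N-6}/N$ attractors. ∎

## V. CONCLUSION

At large nonlinearity, one critical input (4) decides whether a Brusselator is released or held. Controlling release and firing times up to $o(1)$ yields discrete-time maps of the kind proposed in [3], with error estimates for the full equations. These maps give the sharp anti-phase threshold and every rational step above one in the five-ring. In long rings, adjacent pairs of quiet cells travel as defects and keep their cyclic arrangement, which produces exponentially many attractors.

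The results have limits. The required size of $c$ depends on $N$, or on $m$ and $n$, and we have not estimated it. The theorems therefore make no claim at $c=50$. Each attractor has a fixed firing pattern and contains a periodic orbit, but we have not shown that it consists of that orbit alone. A classification of all attractors, and the structure of the staircase at fixed $c$, remain open.

## REFERENCES

[1] A. M. Turing, Phil. Trans. R. Soc. Lond. B **237**, 37 (1952).

[2] N. Tompkins, N. Li, C. Girabawe, M. Heymann, G. B. Ermentrout, I. R. Epstein and S. Fraden, Proc. Natl. Acad. Sci. USA **111**, 4397 (2014).

[3] D. Goldstein, M. Giver and B. Chakraborty, *Synchronization Patterns in Geometrically Frustrated Turing Rings*, arXiv:1502.03140; see also Chaos **25**, 123109 (2015). Our comparisons refer to the arXiv version.

[4] R. Singh and S. Sinha, arXiv:1206.2896.

[5] M. M. Norton et al., Phys. Rev. Lett. **123**, 148301 (2019); I. Hunter et al., Phys. Rev. E **105**, 024310 (2022).

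[6] N. M. Awal, I. R. Epstein, T. J. Kaper and T. Vo, J. Nonlinear Sci. **34**, 53 (2024).

[7] M. Engel and G. Olicón-Méndez, arXiv:2311.00575.

[8] S. D. Glyzin, A. Yu. Kolesov and N. Kh. Rozov, Izv. Math. **78**, 708 (2014).

[9] H. J. Hupkes, L. Morelli, P. Stehlík and V. Švígler, arXiv:1905.06107.

[10] P. J. Ponzo and N. Wax, J. Math. Anal. Appl. **66**, 354 (1978).

[11] S. M. Baer and T. Erneux, SIAM J. Appl. Math. **46**, 721 (1986); M. Krupa and P. Szmolyan, SIAM J. Math. Anal. **33**, 286 (2001).

[12] X.-J. Wang and J. Rinzel, Neural Comput. **4**, 84 (1992).

[13] D. Terman, S. Ahn, X. Wang and W. Just, Physica D **237**, 324 (2008).
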